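\documentclass[reqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\fP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\tx}{\tilde x}

\begin{document}

\title{Sharp escape-time asymptotics for dynamic pitchfork\\
bifurcations with additive noise of arbitrary intensity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
When a parameter is swept at speed $\eps$ through a symmetric pitchfork
bifurcation, an additive noise of intensity $\sigma$ determines how long the
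paths stay near the equilibrium that has become unstable. Berglund and Gentz
bounded the tail of this escape time from above, assuming
$\sigma|\log\sigma|^{3/2}=\cO(\sqrt\eps)$. We prove matching upper and lower
bounds, with no condition on $\sigma$, for all times between $\sqrt\eps$ and a
constant. We then find the tail up to a factor $1+o(1)$ in each of the regimes
$\sigma\ll\sqrt\eps$, $\sigma\asymp\sqrt\eps$ and $\sigma\gg\sqrt\eps$. The
decay rate is the principal Dirichlet eigenvalue of the frozen system. For weak
noise, we deduce the limit law of the bifurcation delay.
\end{abstract}

\leftline{\small 2020 {\it Mathematics Subject Classification.\/} 37H20, 60H10
(primary), 34E15, 60J60 (secondary).}

\section{Introduction}

A system with a slowly drifting control parameter need not respond at once when
its equilibrium loses stability. The basic example is $\eps\dot x=tx-x^3$.
Solutions started at a negative time come exponentially close to $x=0$, and need
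a time of order one after $t=0$ to reach one of the new branches $\pm\sqrt t$.
Since this delay relies on exponentially small distances, it is very sensitive
to noise. One is thus led to the stochastic differential equation (SDE)
\begin{equation}\label{SDE}
\mathrm dx_t=\frac1\eps f(x_t,t)\dd t+\frac{\sigma}{\sqrt\eps}\dd W_t,
\end{equation}
where $f$ is odd in $x$ and has a pitchfork bifurcation at the origin, with
stable branches $\pm x^\star(t)$. The delay is measured by the first exit time
$\tau_\cD$ from the region
$\cD=\{t\ge\sqrt\eps,\ |x|<\sqrt\lambda\,x^\star(t)\}$, where $0<\lambda<1$.

The physics literature treats this problem by linearization \cite{TM,SMC,Ly}.
The noise acts near $t=0$ and provides a Gaussian initial condition for an
essentially deterministic motion, so that the delay should fluctuate like the
logarithm of the modulus of a Gaussian variable. Jansons and Lythe \cite{JL}
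added the effect of the cubic term to this heuristic picture.

The rigorous theory is due to Berglund and Gentz \cite{BG1}. Write
$a(t)=\partial_xf(0,t)$ and $\alpha(t,s)=\int_s^ta$. Their principal result
states that if $\lambda\in(\frac13,\frac12)$ and
$\sigma|\log\sigma|^{3/2}=\cO(\sqrt\eps)$, then for $(x_0,t_0)\in\cD$,
\begin{equation}\label{BG}
\fP^{t_0,x_0}\{\tau_\cD\ge t\}\le C\,t\,\frac{|\log\sigma|}{\sigma}
\Bigl(1+\frac{\alpha(t,t_0)}\eps\Bigr)
\frac{\e^{-\kappa\alpha(t,t_0)/\eps}}{\sqrt{1-\e^{-2\kappa\alpha(t,t_0)/\eps}}},
\end{equation}
with $\kappa$ close to $1-\lambda$. See \cite{BG2,BG3} for later accounts. We
know of no matching lower bound for \eqref{SDE} in the literature, and of no
rigorous tail asymptotics.

More is known when the drift does not depend on time. The limit law of the exit
time from a neighbourhood of a hyperbolic unstable point was found by Day
\cite{Day} and Bakhtin \cite{Ba}. Bakhtin and Pajor-Gyulai \cite{BP1,BP2}
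obtained exact tail asymptotics, for times which are fixed multiples of
$|\log\sigma|$, that is, for polynomially small probabilities. These theorems do
not apply to \eqref{SDE}. Here the domain moves, hyperbolicity degenerates at
$t=0$, the probabilities go down to $\e^{-c/\eps}$, and the noise need not be
small on the scale of $\cD$.

In this paper we determine the left-hand side of \eqref{BG}, maximized over
$x_0$, for all $\lambda\in(0,1)$ and all $\sigma>0$. The results are the
following.
\begin{itemize}
\item The probability is given, up to constant factors, by one formula valid for
all $\eps$, $\sigma$, $t_0$ and $t$ (Theorem~\ref{t_two}). Under the hypotheses
of \eqref{BG}, it reduces to
$1\wedge\sigma^{-1}\sqrt{t\,t_0}\,\e^{-\alpha(t,t_0)/\eps}$. Thus the optimal
value of $\kappa$ is $1$, whatever $\lambda$, and the factors $|\log\sigma|$ and
$1+\alpha/\eps$ are absent.
\item For weak noise, $\tau_\cD$ has a Gaussian description with vanishing
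\emph{relative} error, uniformly in time, provided $a(t)$ is replaced by a
principal eigenvalue $\mu(t)$ (Theorem~\ref{t_weak}). In particular the
predicted law of the delay holds whenever $\sigma\ll\sqrt\eps$
(Corollary~\ref{c_delay}).
\item We also obtain asymptotic equivalents for strong noise
(Theorem~\ref{t_strong}) and for critical noise (Theorem~\ref{t_crit}). The
three regimes exhaust all possibilities.
\end{itemize}

The proofs use the distribution function of $|x_t|$ on the event of survival. It
solves a parabolic equation with a Dirichlet condition at the fixed point $x=0$
and a Neumann condition on the moving boundary. This exchange of boundary
conditions is an instance of Siegmund duality \cite{Si}. It turns the motion of
the boundary into a bounded perturbation, and so allows us to write down sub-
and supersolutions which stay accurate over the whole time interval.

Section~\ref{sec_res} contains the precise statements and a discussion.
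Section~\ref{sec_fr} studies the eigenvalue problem at a fixed time, and
Section~\ref{sec_esc} gives the proofs of the theorems.

\section{Statement of results}\label{sec_res}

\subsection{Preliminaries}

Our hypotheses on $f$ are those of \cite{BG1}. Besides conditions ensuring that
\eqref{SDE} has a unique strong solution, we assume that on
$[-d,d\,]\times[-T,T]$ the function $f$ is of class $C^3$ and odd in $x$, with
\begin{equation}
\partial_xf(0,0)=0,\qquad\partial_{tx}f(0,0)=1,\qquad\partial_{xxx}f(0,0)=-6.
\end{equation}
We fix $\lambda\in(0,1)$, and take $d$ and $T$ small, depending only on $f$ and
$\lambda$. We write $o_T(1)$ for terms which are uniformly small when $T$ is
small. Then $a(t)=t+\cO(t^2)$, and for $t>0$ the positive zero of $f(\cdot,t)$
is $x^\star(t)=\sqrt t\,[1+o_T(1)]$. Let
\begin{equation}
\tx(t)=\sqrt\lambda\,x^\star(t),\qquad
\cD=\{(x,t):\sqrt\eps\le t\le T,\ |x|<\tx(t)\}.
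\end{equation}
The infimum of $f(x,t)/(a(t)x)$ over $0<x\le\tx(t)$, $0<t\le T$ is denoted by
$\kappa$. It satisfies $\kappa=1-\lambda+o_T(1)>0$.

Let $\fP^{t_0,x_0}$ be the law of the solution started at $x_0$ at time $t_0$.
Let $\tau_\cD$ be the first time in $[t_0\vee\sqrt\eps,T]$ at which
$|x_t|\ge\tx(t)$, with $\tau_\cD=\infty$ if there is none. Unless stated
otherwise, $\sqrt\eps\le t_0<t\le T$. We study
\begin{equation}\label{defS}
S(t)=\fP^{t_0,0}\{\tau_\cD>t\}=\sup_{x_0}\fP^{t_0,x_0}\{\tau_\cD\ge t\}.
\end{equation}
The second equality is explained in Section~\ref{ss_F}.

The constants $c,C>0$, and those implied by $\cO(\cdot)$, depend only on $f$,
$\lambda$ and $T$, unless a further dependence is indicated. We write
$X\asymp Y$ if $cY\le X\le CY$. Limits are taken along arbitrary sequences of
parameters $(\eps,\sigma,t_0,t)$, and $X\sim Y$ means $X/Y\to1$. Finally, $N$ is
a standard normal variable and $\Psi(y)=\fP\{|N|\le y\}$.

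Let $\mu(t)$ be the smallest eigenvalue of
$-\frac{\sigma^2}2\partial_x^2-f(\cdot,t)\partial_x$ on $(-\tx(t),\tx(t))$ with
Dirichlet conditions. It does not depend on $\eps$. We set
\begin{equation}
M(t,s)=\int_s^t\mu(s')\dd s',\qquad
H(t)=\tx(t)\exp\int_0^{\tx(t)}\Bigl(\frac{a(t)}{f(x,t)}-\frac1x\Bigr)\dd x.
\end{equation}
Here $H(t)\asymp\sqrt t$ is the position of the boundary in the coordinate which
linearizes the frozen flow; the same coordinate is used in \cite{BP1,BP2}. As
$t\to0$ we have $H(t)\sim\sqrt{\lambda t/(1-\lambda)}$, with equality if
$f=tx-x^3$.

\begin{prop}[The eigenvalue]\label{p_mu}
Let $\varpi(t)=\sup_{|x|\le\tx(t)}|\partial_{xxx}f(x,t)+6|$. For all $\sigma>0$
and $t\in(0,T]$, we have $\mu(t)\ge\kappa a(t)$, $\mu(t)\asymp t+\sigma^2/t$ and
\begin{align}
\mu(t)&=a(t)-\frac{3\sigma^2}{2a(t)}
\Bigl[1+\cO\Bigl(\varpi(t)+\frac{\sigma^2}{t^2}\Bigr)\Bigr]
&&\text{if $t\ge\sigma$,}\label{mu1}\\
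\mu(t)&=\frac{\pi^2\sigma^2}{8\tx(t)^2}+\cO(t)&&\text{if $t\le\sigma$.}\label{mu2}
\end{align}
\end{prop}

\subsection{Escape from the unstable equilibrium}

Our first result involves no small parameter. Let
\begin{equation}
Q(t,t_0)=\Bigl(\frac{t\wedge\sigma}{t_0\wedge\sigma}\Bigr)^{1/4}
\frac{\sqrt{(t\vee\sigma)(t_0\vee\sigma)}}{\sigma}\;\e^{-M(t,t_0)/\eps}.
\end{equation}

\begin{theorem}[Two-sided bound]\label{t_two}
For all $\eps,\sigma>0$ and $\sqrt\eps\le t_0<t\le T$,
\begin{equation}
S(t)\asymp1\wedge Q(t,t_0).
\end{equation}
\end{theorem}

We turn to asymptotic equivalents. Every sequence of parameters with $\eps\to0$
has a subsequence along which one of the following holds:
\begin{itemize}
\item \emph{weak noise:} $\sigma/t_0\to0$;
\item \emph{strong noise:} $t_0/\sigma$ is bounded and $\sigma/\sqrt\eps\to\infty$;
\item \emph{critical noise:} $\sigma/\sqrt\eps\to\delta\in(0,\infty)$ and
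$t_0/\sqrt\eps\to s_0\in[1,\infty)$.
\end{itemize}
For weak noise, we need the variance of the linear SDE with rate $\mu$,
\begin{equation}
v(t)=\frac{\sigma^2}\eps\int_{t_0}^t\e^{2M(t,s)/\eps}\dd s.
\end{equation}

\begin{theorem}[Weak noise]\label{t_weak}
If $t_0\ge\sigma$, then
\begin{equation}\label{weak1}
S(t)=\Psi\Bigl(\frac{H(t)}{\sqrt{v(t)}}\,\e^{\cO(\Delta)}\Bigr),\qquad
\Delta=\frac\sigma{t_0}+\frac\eps{t^2}+\e^{-\kappa\alpha(t,t_0)/2\eps}.
\end{equation}
Moreover, if $\sigma/t_0\to0$, then for each fixed $K$, uniformly in
$t\in(t_0,T]$ and $|x_0|\le K\sigma/\sqrt{t_0}$,
\begin{equation}\label{weak2}
\fP^{t_0,x_0}\{\tau_\cD>t\}\sim
\fP\bigl\{\bigl|x_0\e^{M(t,t_0)/\eps}+\sqrt{v(t)}\,N\bigr|\le H(t)\bigr\}.
\end{equation}
\end{theorem}

For strong noise, let $\phi_t$ be the solution of
$\frac{\sigma^2}2\phi''-f(\cdot,t)\phi'+\mu(t)\phi=0$ with $\phi(0)=0$ and
$\phi'(0)=1$. Let $\langle\cdot,\cdot\rangle_t$ be the scalar product on
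$[0,\tx(t)]$ with weight $\exp\{-2\sigma^{-2}\int_0^xf(y,t)\dd y\}$.

\begin{theorem}[Strong noise]\label{t_strong}
Assume that $\sigma/\sqrt\eps\to\infty$ and that $t_0/\sigma$ is bounded. If
$M(t,t_0)/\eps\to\infty$, then
\begin{equation}\label{strong}
S(t)\sim\frac{\langle\phi_{t_0},1\rangle_{t_0}}
{\langle\phi_{t_0},\phi_{t_0}\rangle_{t_0}}\;\phi_t(\tx(t))\,
\exp\Bigl\{-\frac{M(t,t_0)}\eps-\int_{t_0}^t
\frac{\langle\phi_s,\partial_s\phi_s\rangle_s}{\langle\phi_s,\phi_s\rangle_s}
\dd s\Bigr\}.
\end{equation}
If $M(t,t_0)/\eps$ is bounded, then $S(t)$ is equivalent to the survival
probability for the autonomous problem in which $f$ and $\tx$ are frozen at time
$t_0$.
\end{theorem}

Formula \eqref{strong} has the structure familiar from the adiabatic theorem
\cite{Ka}. For critical noise, no small parameter is left on the time scale
$\sqrt\eps$, and the answer involves the normal form
\begin{equation}\label{NF}
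\mathrm dX_s=(sX_s-X_s^3)\dd s+\delta\dd W_s,\qquad X_{s_0}=0.
\end{equation}
Let $S^0$, $M^0$ and $H^0$ be the functions $S$, $M$ and $H$ for \eqref{NF} and
the boundary $\sqrt{\lambda s}$. They are defined for all $s>s_0$.

\begin{theorem}[Critical noise]\label{t_crit}
The limit
$\mathcal A=\lim_{s\to\infty}S^0(s)\e^{M^0(s,s_0)}/H^0(s)$
exists in $(0,\infty)$. Assume that $\eps\to0$, $\sigma/\sqrt\eps\to\delta$ and
$t_0/\sqrt\eps\to s_0$. If $t/\sqrt\eps\to\infty$, then
\begin{equation}
S(t)\sim\mathcal A\,\eps^{-1/4}H(t)\,\e^{-M(t,t_0)/\eps}.
\end{equation}
If $t/\sqrt\eps\to s<\infty$, then $S(t)\to S^0(s)$, where $S^0(s_0)=1$.
\end{theorem}

The constant $\mathcal A$ depends on $\delta$, $s_0$ and $\lambda$, but not on
$f$.

\subsection{Discussion}

Consider first paths which start before the bifurcation, at a fixed point
$(x_*,t_*)$ with $|x_*|<d$ and $-T\le t_*<0$. Let $x^{\det}_t$ be the solution
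for $\sigma=0$ with this initial condition.

\begin{cor}[Law of the delay]\label{c_delay}
Assume that $\eps\to0$, $\sigma/\sqrt\eps\to0$ and
$(\eps/\pi)^{1/4}x^{\det}_0/\sigma\to\xi\in\R$. Then, uniformly in
$t\in(\sqrt\eps,T]$,
\begin{equation}\label{del1}
\fP^{t_*,x_*}\{\tau_\cD>t\}\sim\fP\Bigl\{|\xi+N|\le
\Bigl(\frac\eps\pi\Bigr)^{1/4}\frac{H(t)}{\sigma}\,
\e^{-1/2-M(t,\sqrt\eps)/\eps}\Bigr\}.
\end{equation}
If $L=\log(\sqrt\eps/\sigma)$ satisfies $L\to\infty$ and $\eps L\to0$, the
assumptions hold with $\xi=0$, and
\begin{equation}\label{del2}
\frac{\alpha(\tau_\cD,0)}\eps-L-\frac14\log\frac{2L}\pi
-\frac12\log\frac\lambda{1-\lambda}\;\longrightarrow\;-\log|N|
\qquad\text{in law.}
\end{equation}
\end{cor}

In \cite{BG1} the delay is located in an interval
$[\sqrt\eps,c\sqrt{\eps|\log\sigma|}\,]$. By \eqref{del2}, it is equivalent to
$\sqrt{2\eps L}$, and its fluctuations have order $\sqrt{\eps/L}$. The case
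$\xi\ne0$ of \eqref{del1} describes the exponentially small noise intensities at
which the initial condition begins to matter.

Next, one may ask whether $\mu$ can be replaced by $a$. Let $\sigma\le\sqrt\eps$.
By \eqref{mu1}, $M-\alpha=\cO(\sigma^2|\log\eps|)$, which is $\cO(\eps)$ under
the hypotheses of \eqref{BG}. This gives the form of Theorem~\ref{t_two} quoted
in the introduction. If $f$ is $C^4$, then $\varpi(t)=\cO(\sqrt t)$, and we
obtain for all $\sigma\le\sqrt\eps$
\begin{equation}
S(t)\asymp1\wedge\frac{\sqrt{t\,t_0}}\sigma
\Bigl(\frac t{t_0}\Bigr)^{3\sigma^2/2\eps}\e^{-\alpha(t,t_0)/\eps}.
\end{equation}
The power of $t/t_0$ comes from the cubic term. In this range of $\sigma$, the
linear rate therefore gives the right order of magnitude on all of
$[\sqrt\eps,T]$ if and only if $\sigma^2|\log\eps|=\cO(\eps)$.

For $\sqrt\eps\le t\ll\sigma$, \eqref{mu2} shows that $S$ decays like a large
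power of $t/t_0$, as for Brownian motion between square-root boundaries
\cite{Br}. With such strong noise the first exit from $\cD$ need not decide which
branch is finally selected; that question is discussed in \cite{JL}, and we do
not treat it. Note also that for starting points other than $x_0=0$ and those in
\eqref{weak2}, our results give only the upper bound $S(t)$.

\section{The frozen system}\label{sec_fr}

We rescale $\cD$ to a fixed interval, and then estimate the principal
eigenfunction, first for $t\ge\sigma$ and then for $t=\cO(\sigma)$.
Proposition~\ref{p_mu} follows from Lemmas~\ref{l_large} and~\ref{l_small},
together with the bound $\nu\ge\kappa$ below.

\subsection{Preliminaries}

Let $z=x/\tx(t)$. From now on, primes denote $z$-derivatives, and
$D=t\partial_t$ at fixed $z$. Set
\begin{equation}
g(z,t)=\frac{f(\tx z,t)}{a\tx},\qquad\eta^2=\frac{\sigma^2}{2a\tx^2},\qquad
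p=D\log\tx,\qquad\vartheta=\frac\eps{ta},\qquad\theta=p\vartheta.
\end{equation}
The function $f_1=f/x$ is $C^2$. For $|x|\le x^\star(t)$ it satisfies
$\partial_xf_1=-2x[1+o_T(1)]$ and $\partial_tf_1=1+o_T(1)$. Differentiating
$f_1(x^\star(t),t)=0$ twice gives $p=\frac12+o_T(1)$ and $Dp=\cO(1)$. Hence
\begin{equation}
\eta\asymp\frac\sigma t,\qquad\theta\asymp\vartheta\asymp\frac\eps{t^2},\qquad
D\log\eta,\ D^2\log\eta,\ D\log\vartheta=\cO(1).
\end{equation}
We have $g-z=z[f_1(\tx z,t)-f_1(0,t)]/a$ and
$\partial_tf_1(x,t)-\partial_tf_1(0,t)=\cO(|x|)$. With Taylor's formula for $f$,
this yields for $0\le z\le1$
\begin{equation}\label{gprop}
\begin{gathered}
g=z-\frac{\tx^2}az^3[1+\cO(\varpi)],\qquad\kappa z\le g\le z,\\
g'=\cO(1),\qquad Dg=\cO(z^2),\qquad D^2g=\cO(1).
\end{gathered}
\end{equation}

The number $\nu=\mu/a$ is the principal Dirichlet eigenvalue of
$-\eta^2\partial_z^2-g\partial_z$ on $(-1,1)$, and hence of its adjoint. Let
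$\chi$ be the even positive eigenfunction of the adjoint with $\chi(0)=1$, and
let $h(z,t)=\int_0^z\chi$. Then
\begin{equation}\label{eig}
\eta^2h''-gh'+\nu h=0,\qquad h(0)=0,\quad h'(0)=1,\quad h'(1)=0,
\end{equation}
and $h'>0$ on $[0,1)$. Note that $\phi_t(x)=\tx\,h(x/\tx,t)$. We will use
\begin{equation}
m(z)=\exp\Bigl\{-\frac1{\eta^2}\int_0^zg\Bigr\},\qquad r=\frac{zh'}h,\qquad
V=D\log h,\qquad P=pr-V,
\end{equation}
and we write $\bar P$ for the mean of $P$ on $[0,1]$ with weight $mh^2$.

Let us justify the differentiation in $t$. With $A=g/\eta^2$ and
$\Lambda=\nu/\eta^2$, the equation reads $h''-Ah'+\Lambda h=0$. For any
$A\in C[0,1]$, the boundary conditions in \eqref{eig} define a Sturm--Liouville
problem, whose principal eigenvalue is positive and simple. By the implicit
function theorem,
\begin{equation}\label{smooth}
A\mapsto(\Lambda,h)\quad\text{is a smooth map from $C[0,1]$ to
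$\R\times C^2[0,1]$.}
\end{equation}

Equation \eqref{eig} is equivalent to $\eta^2(mh')'=-\nu mh$. Differentiating
$m(zh'-h)$, we get
\begin{equation}\label{wr}
\eta^2mh\,(r-1)=\int_0^z(g-\nu y)\,mh\dd y
=-\eta^2m(1)h(1)-\int_z^1(g-\nu y)\,mh\dd y.
\end{equation}
In particular,
\begin{equation}\label{nuid}
\nu\int_0^1y\,mh\dd y=\int_0^1g\,mh\dd y+\eta^2m(1)h(1),
\end{equation}
which shows that $\nu\ge\kappa$ for all $t$ and $\sigma$.

\subsection{The case $t\ge\sigma$}

\begin{lemma}\label{l_large}
For $t\ge\sigma$ and $0\le z\le1$,
\begin{gather}
\nu=1-3\frac{\tx^2}a\eta^2[1+\cO(\varpi+\eta^2)],\label{L1}\\
r=1+\cO(z^2),\qquad h=z\,\e^{\cO(z^2)},\qquad h'=1+\cO(z^2),\label{L2}\\
V=\cO(z),\qquad\bar P=p+\cO(\eta),\label{L3}\\
\tx\,h(1)=H\,\e^{\cO(\eta)}.\label{L4}
\end{gather}
\end{lemma}

\begin{proof}
Let $z_*=\sigma/t$, so that $z_*\le1$ and $z_*\asymp\eta$.
\begin{enumerate}
\item We first show that $\nu$ and $r$ are bounded. The Rayleigh quotient of the
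function $z$ gives $\nu\le\eta^2\int m/\int z^2m\le\nu_+$ for a constant $\nu_+$.
The function $r$ solves
\[
zr'=r-r^2+\frac{z^2}{\eta^2}\Bigl(\frac gz\,r-\nu\Bigr).
\]
Let $n=2\nu_+/\kappa$ and fix $K>n/\sqrt{\nu_+}$. At a point $z\ge K\eta$ where
$r=n$, we have $r'>0$. Since $r(1)=0$, it follows that $r<n$ on $[K\eta,1]$.
Furthermore, $mh'$ is decreasing and $m\le1$, so that $h(z)\ge z\,m(z)h'(z)$.
Thus $r\le1/m\le\e^{K^2/2}$ for $z\le K\eta$.

\item For $y\ge z$ we now have $h(z)\le h(y)\le(y/z)^Ch(z)$ and
$m(y)\le m(z)\e^{-\kappa(y^2-z^2)/2\eta^2}$. Using $y^2-z^2\ge2z(y-z)$, we obtain
for $0\le i\le3$ and $j=1,2$
\begin{equation}\label{lap}
\begin{aligned}
\int_0^zy^imh^j\dd y&\le Cz^{i+1}m(z)h(z)^j&&\text{if $z\le z_*$,}\\
\int_z^1y^imh^j\dd y&\le C\eta^2z^{i-1}m(z)h(z)^j&&\text{if $z\ge z_*$.}
\end{aligned}
\end{equation}
Integrating over $[z_*/2,z_*]$ for the lower bound, we also get
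\begin{equation}\label{mom}
\int_0^1y^imh^j\dd y\asymp\eta^{i+1}h(z_*)^j.
\end{equation}
Since $m(1)h(1)\le\e^{-\kappa/2\eta^2}z_*^{-C}h(z_*)$, \eqref{nuid} gives
$\nu=1+\cO(\eta^2)$. Therefore $|g-\nu y|\le Cy(y^2+\eta^2)$.

\item For $z\le z_*$, the first identity in \eqref{wr} and \eqref{lap} give
$|r-1|\le Cz^2$. For $z\ge z_*$, the second identity gives
\[
|r-1|\le z^{-C}\e^{-\kappa(1-z^2)/2\eta^2}+Cz^2.
\]
The first term is bounded if $z\ge\frac12$. Otherwise it is at most
$z^{-C}\e^{-c/z^2}=\cO(z^2)$. As $(\log(h/z))'=(r-1)/z$ and $h'=rh/z$, this
proves \eqref{L2}.

It follows that
$mh=y\,\e^{-y^2/2\eta^2}+\cO\bigl((y^3+y^5/\eta^2)\e^{-\kappa y^2/2\eta^2}\bigr)$,
whence $\int y^3mh/\int y\,mh=3\eta^2+\cO(\eta^4)$. Inserting this and
\eqref{gprop} into \eqref{nuid} proves \eqref{L1}.

\item Applying $D$ to $h''-Ah'+\Lambda h=0$, we find
\[
\eta^2(mh^2V')'=mh^2\,(G-\eta^2D\Lambda),\qquad G=\eta^2\frac{DA}z\,r.
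\]
The function $mh^2V'=m(h\,Dh'-h'Dh)$ vanishes at $0$ and at $1$. Hence
$\eta^2D\Lambda$ is the mean of $G$ with weight $mh^2$. By \eqref{gprop} and
\eqref{L2}, $G=-2D\log\eta+\cO(z)$, so \eqref{mom} gives
$G-\eta^2D\Lambda=\cO(z+\eta)$. Integrate from $0$ if $z\le z_*$, and from $1$
otherwise. In both cases \eqref{lap} yields $V'=\cO(1)$. Since $V(0)=0$, we have
$V=\cO(z)$ and $P=p+\cO(z)$. Now \eqref{L3} follows from \eqref{mom}.

\item The function $q=h'/h=\cO(1/z)$ satisfies $q-\nu/g=\eta^2(q'+q^2)/g$. Let
$z_1=\sqrt{z_*}$. After integrating $q'/g$ by parts, the integral of the
right-hand side over $[z_1,1]$ is seen to be $\cO(\eta^2/z_1^2)=\cO(\eta)$. Thus
\[
\log h(1)=\log z_1+\nu\int_{z_1}^1\frac{\mathrm dz}g+\cO(\eta)
=\int_0^1\Bigl(\frac1g-\frac1z\Bigr)\dd z+\cO(\eta),
\]
which is \eqref{L4}.\qedhere
\end{enumerate}
\end{proof}

\subsection{The case $t\le K\sigma$}

\begin{lemma}\label{l_small}
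Fix $K\ge1$. For $t\le K\sigma$, with constants depending on $K$,
\begin{equation}\label{S1}
h\asymp z,\qquad\Lambda\asymp1,\qquad
\Lambda=\frac{\pi^2}4+\cO\Bigl(\frac{t^2}{\sigma^2}\Bigr),\qquad
\bar P=\frac p2+\cO\Bigl(\frac{t^2}{\sigma^2}\Bigr).
\end{equation}
Moreover, there is a function $w(z,t)$, with $w$, $w'$ and $Dw$ bounded, such
that
\begin{equation}\label{corr}
w''+\Bigl(\frac{2h'}h-A\Bigr)w'=\bar P-P,\qquad w'(1)=0.
\end{equation}
\end{lemma}

\begin{proof}
The functions $A$, $A'$, $DA$ and $D^2A$ are $\cO(t^2/\sigma^2)$. So $A$ stays in
a compact convex subset of $C[0,1]$ containing $0$. On this set the first two
derivatives of the map \eqref{smooth} are bounded, and $\Lambda$ and $h/z$ are
bounded below. For $A=0$ we have $\Lambda=\pi^2/4$ and
$h=h_0=\frac2\pi\sin\frac{\pi z}2$. Hence $\Lambda-\pi^2/4$ is
$\cO(t^2/\sigma^2)$, and so are $h-h_0$, $Dh$ and $D^2h$ in $C^2[0,1]$.

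These three functions vanish at $0$. Therefore $P$ and $DP$ are bounded, and
$P=p\,zh_0'/h_0+\cO(t^2/\sigma^2)$. Since $\int_0^1zh_0h_0'=\frac12\int_0^1h_0^2$,
we obtain \eqref{S1}. Finally, define $w$ by $w(0)=0$ and
$w'=(mh^2)^{-1}\int_0^z(\bar P-P)\,mh^2\dd y$. The bounds on $w$ hold because
$mh^2\asymp z^2$ and $D\log(mh^2)=\cO(1)$.
\end{proof}

\section{Escape from the origin}\label{sec_esc}

After deriving the equation for the distribution function, we construct
comparison functions for $t\ge\sigma$ (Proposition~\ref{p_large}) and for
$t\le K\sigma$ (Proposition~\ref{p_small}). The theorems are then deduced from
these two propositions.

\subsection{Preliminaries}\label{ss_F}

We use the time $u=\alpha(t,t_0)/\eps$, and a dot denotes
$\partial_u=\vartheta D$. Functions of time are written in terms of $t$ or of
$u$, as convenient. The process $Z=x_t/\tx(t)$ solves
\begin{equation}
\mathrm dZ=b(Z,u)\dd u+\sqrt2\,\eta\dd W_u,\qquad b=g-\theta z,
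\end{equation}
with a new Wiener process. When $Z$ is killed at $\pm1$, it has for $u>0$ a
density which is a classical solution of the forward equation and vanishes at
$\pm1$ \cite[Chapter~IV]{LSU}. Let
\[
F(z,t)=\fP\{|x_t|\le z\tx(t),\ \tau_\cD>t\},\qquad0\le z\le1,
\]
so that $F(1,t)$ is the survival probability. Integrating the forward equation
over $[-z,z]$ and using that $b$ is odd, we find
\begin{equation}
\cL F:=\dot F-\eta^2F''+bF'=0,\qquad F(0,t)=0,\qquad F'(1,t)=0.
\end{equation}

We compare $F$ with sub- and supersolutions by Lemma~\ref{l_max}, which requires
continuous initial data. The initial condition $x_{t_0}=0$ is reached as a limit
of centred Gaussian laws, since $F(z,t)$ depends continuously on the starting
point for $t>t_0$.

By symmetry, $|x_t|$ is a continuous strong Markov process. Coupling two copies
from the time they meet shows that $\fP^{t_0,x_0}\{\tau_\cD>t\}$ is even in $x_0$
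and nonincreasing in $|x_0|$. Since $F(1,\cdot)$ is continuous, this proves
\eqref{defS}.

Finally, \eqref{eig} gives for any function $\psi(z,u)$ the identity
\begin{equation}\label{key}
\frac{\cL(h\e^\psi)}{h\e^\psi}=\nu-\vartheta P+\dot\psi
-\eta^2\Bigl(\psi''+\psi'^2+\frac{2h'}h\psi'\Bigr)+b\psi'.
\end{equation}

\subsection{Comparison functions}

Given $\omega_0\ge0$, let
\begin{equation}
E(u)=\frac{\tx(t)}{\tx(t_0)}\,\e^{-M(t,t_0)/\eps},\qquad
\omega(u)^2=\omega_0^2+2\int_0^u\eta^2E^2\dd u'.
\end{equation}
Then $\dot E=(\theta-\nu)E$. Recall the definition of $\Delta$ in \eqref{weak1}.

\begin{prop}\label{p_large}
Let $t_0\ge\sigma\vee\sqrt\eps$.
\begin{enumerate}
\item[\rm(a)] If $x_{t_0}/\tx(t_0)$ has the law of $\omega_0N$, then
$F=\Psi(\e^{\cO(\Delta)}hE/\omega)$, uniformly in $\omega_0\ge0$.
\item[\rm(b)] If $F(\cdot,t_0)\le\beta\,(z\vee h)$ for some $\beta>0$, then
$F\le\beta\,\e^{C\Delta}hE$. If $F(\cdot,t_0)\ge\beta\,(z\wedge h)$, then
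$F\ge\beta\,\e^{-C\Delta}hE$.
\end{enumerate}
\end{prop}

\begin{proof}
We may assume $\omega_0>0$. Let $\eta_0=\eta(t_0)$, $\ell=\sqrt{z^2+\eta^2}$ and
\[
k_\pm=hE\,\e^{\pm(\gamma\ell+\Gamma)},
\]
where $\gamma(u),\Gamma(u)\ge0$ will be chosen in Step~4. Observe that
$k_\pm(0)=0$ and $\pm k_\pm'(1)\ge0$.
\begin{enumerate}
\item Since $t_0^2\ge\eps$, we have for $0\le u'\le u$
\begin{equation}\label{slow}
1\le t(u)^2/t(u')^2\le1+C(u-u').
\end{equation}
So between these times, $\tx$, $\eta$ and $\theta$ change by factors at most
polynomial in $u-u'$. As $\kappa\le\nu\le C$, it follows that $E\asymp1$ on
$[0,1]$ and that $E^2\le C\e^{-\kappa u}$. Consequently
\begin{equation}\label{J}
\omega^2-\omega_0^2\asymp\eta_0^2\,(u\wedge1),\qquad
J:=\frac{\eta^2E^2}{\omega^2}\le C\e^{-\kappa u}\quad\text{for $u\ge1$.}
\end{equation}

\item By Lemma~\ref{l_large}, $\theta-\vartheta P=\cO(\theta z)$. Each of
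$\dot\ell$, $\eta^2\ell''$ and $\eta^2\ell'h'/h$ is $\cO(\eta)$. Moreover,
$0\le\ell'\le1$ and
$b\ell'\ge(\kappa-\theta)z^2/\ell\ge(\kappa-\theta)\ell-\kappa\eta$. Hence
\eqref{key} gives
\begin{equation}\label{Lk}
\pm\frac{\cL k_\pm}{k_\pm}\ge
\bigl[\dot\gamma+(\kappa-\theta)\gamma-C_1\theta\bigr]\ell
+\dot\Gamma-C_1\gamma\eta-\gamma^2\eta^2.
\end{equation}
Using $\Psi''(y)=-y\Psi'(y)$ and $\dot\omega/\omega=J$, we also have
\begin{equation}\label{LPsi}
\cL\Psi\Bigl(\frac{k_\pm}\omega\Bigr)=\frac{k_\pm}\omega\,
\Psi'\Bigl(\frac{k_\pm}\omega\Bigr)
\Bigl[\frac{\cL k_\pm}{k_\pm}+J\Bigl(\frac{(k_\pm')^2}{E^2}-1\Bigr)\Bigr].
\end{equation}

\item We claim that there are constants $C_2$ and $\gamma_0$, independent of
$\gamma$ and $\Gamma$, such that
\begin{equation}\label{sign}
\pm\Bigl(\frac{(k_\pm')^2}{E^2}-1\Bigr)\ge
\begin{cases}-C_2z^2&\text{always,}\\0&\text{if $\gamma\ge\gamma_0$.}\end{cases}
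\end{equation}
For the upper sign, $k_+'\ge0$ and
$k_+'/E\ge h'+\gamma hz/\ell\ge1-Cz^2+c\gamma z^2$ by \eqref{L2}. For the lower
sign, \eqref{L2} and the inequality $1\vee y\le\e^{y/2}$, $y\ge0$, give
\[
|k_-'|/E\le\e^{-\gamma z}(h'\vee\gamma h)
\le\e^{Cz^2-\gamma z}(1\vee\gamma z)\le\e^{Cz^2-\gamma z/2}.
\]
This proves the claim. We enlarge $\gamma_0$ so that
$|\log(h/z)|\le\gamma_0z$.

\item Define $\gamma$ and $\Gamma$ by $\gamma(0)=\e^\kappa\gamma_0$,
$\Gamma(0)=0$ and
\[
\dot\gamma=-(\kappa-\theta)\gamma+C_1\theta+C_3\e^{-\kappa u},\qquad
\dot\Gamma=C_1\gamma\eta+\gamma^2\eta^2.
\]
Then $\pm\cL k_\pm/k_\pm\ge C_3\e^{-\kappa u}\ell$ by \eqref{Lk}. For $u\le1$ we
have $\gamma\ge\gamma_0$, so the last term in \eqref{LPsi} has the favourable
sign. For $u\ge1$ it is controlled by \eqref{J} and \eqref{sign}, once $C_3$ is
large enough. Thus $\pm\cL\Psi(k_\pm/\omega)\ge0$ for all $u$.

At $u=0$ we have $k_-\le z\wedge h$ and $z\vee h\le k_+$. In case (a), where
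$F(z,t_0)=\Psi(z/\omega_0)$, Lemma~\ref{l_max} gives
$\Psi(k_-/\omega)\le F\le\Psi(k_+/\omega)$. In case (b) it gives
$F\le\beta k_+$, respectively $F\ge\beta k_-$.

\item It remains to show that $\gamma+\Gamma\le C\Delta$. Since
$\theta=\partial_u\log\tx$,
\[
\gamma(u)=\gamma(0)\e^{-\kappa u}\frac{\tx(u)}{\tx(0)}
+\int_0^u\e^{-\kappa(u-u')}\frac{\tx(u)}{\tx(u')}
\bigl[C_1\theta(u')+C_3\e^{-\kappa u'}\bigr]\dd u'.
\]
By \eqref{slow}, $\gamma\le C(\theta+\e^{-\kappa u/2})$. In particular
$\gamma\eta$ is bounded, and since $\theta\dd u=p\dd t/t$,
\[
\Gamma\le C\int_0^u\gamma\eta\dd u'
\le C\int_{t_0}^t\frac\sigma{s^2}\dd s+C\eta_0\le C\frac\sigma{t_0}.\qedhere
\]
\end{enumerate}
\end{proof}

For the range $t\le K\sigma$, we introduce
\begin{equation}
\hat E(t,s)=\exp\Bigl\{-\frac{M(t,s)}\eps
+\int_s^t\bar P(s')\frac{\mathrm ds'}{s'}\Bigr\}.
\end{equation}

\begin{prop}\label{p_small}
Let $\sigma\ge\sqrt\eps$ and $t_0<s\le t\le K\sigma$. If
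$F(\cdot,s)\le\beta h(\cdot,s)$, then
\begin{equation}
F(\cdot,t)\le\beta\,h(\cdot,t)\,\hat E(t,s)\,\e^{C_K\hat\Delta},\qquad
\hat\Delta=\frac\eps{\sigma^2}\Bigl(1+\log\frac{\sigma^2}\eps\Bigr).
\end{equation}
The same holds with both inequalities reversed and $C_K$ replaced by $-C_K$.
\end{prop}

\begin{proof}
Let $\varrho=\vartheta/\eta^2$. Then $\varrho\asymp\eps/\sigma^2$ and
$D\varrho=\cO(\varrho)$. With $w$ from Lemma~\ref{l_small}, take
\[
\psi_\pm=\log\hat E(t,s)+\varrho w
\pm C'\frac\eps{\sigma^2}\Bigl(1+\log\frac ts\Bigr).
\]
In \eqref{key}, the term $\nu$ cancels against the derivative of $M/\eps$, and
$\vartheta(\bar P-P)$ cancels by \eqref{corr}. What remains is
\[
\frac{\cL(h\e^{\psi_\pm})}{h\e^{\psi_\pm}}=\vartheta\Bigl[\pm C'\frac\eps{\sigma^2}
+D(\varrho w)-\varrho w'^2-p\varrho zw'\Bigr].
\]
If $C'$ is large, depending on $K$, this expression and $\psi_\pm(\cdot,s)$ both
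have the sign $\pm$. The functions $h\e^{\psi_\pm}$ satisfy the same boundary
conditions as $F$. We conclude by Lemma~\ref{l_max} and the bound
$t/s\le K\sigma/\sqrt\eps$.
\end{proof}

\subsection{The two-sided bound}

\begin{proof}[Proof of Theorem~\ref{t_two}]
Let $x_{t_0}=0$. Recall that $h\asymp z$ at all times.
\begin{enumerate}
\item Assume $t_0\ge\sigma$, and apply Proposition~\ref{p_large}(a) with
$\omega_0=0$. We have $\Delta=\cO(1)$, $E/\eta_0\asymp Q$ and
$\Psi(y)\asymp1\wedge y$. For $u\le1$, both $Q$ and $E/\omega$ are bounded below,
and the claim follows. For $u\ge1$, \eqref{J} gives
\begin{equation}\label{prof}
F(z,t)\asymp1\wedge zQ(t,t_0).
\end{equation}

\item Assume $t_0<\sigma$. In the time
\begin{equation}\label{vs}
\varsigma=\int_0^u\eta^2\dd u'\asymp\frac{\sigma^2}\eps\log\frac t{t_0},
\end{equation}
the equation becomes $\partial_\varsigma F=F''-BF'$ with $B=b/\eta^2$. Let $t_1$
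be the time at which $\varsigma=1$, or $t_1=T$ if this value is not reached. Then
$t_1\le Ct_0$. On $[t_0,t_1]$ we thus have $|B|\le C_4z$ and
$M/\eps=\int\Lambda\dd\varsigma=\cO(1)$, so that $Q\asymp1$.

Let $F_\pm$ be the distribution functions obtained when $B$ is replaced by
$\mp C_4z$. They are nondecreasing in $z$, hence a super- and a subsolution, and
$F_-\le F\le F_+$. They do not depend on the parameters. Their densities at
$\varsigma=1$ are continuous on $[0,1]$ and positive on $[0,1)$. Therefore
$S\asymp1$ on $[t_0,t_1]$, and $F(z,t_1)\asymp z$ if $t_1<T$.

\item Let now $t>t_1$. We use Proposition~\ref{p_small} on the part of $[t_1,t]$
below $\sigma$. There $\hat\Delta=\cO(1)$, and \eqref{S1} gives
$\hat E(s',s)\asymp(s'/s)^{1/4}\e^{-M(s',s)/\eps}$. On the part above $\sigma$ we
use Proposition~\ref{p_large}(b), restarted at $t_1\vee\sigma$, which contributes
a factor of order $(s'/s)^{1/2}\e^{-M(s',s)/\eps}$ for the interval $[s,s']$.
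Together they yield $F(z,t)\asymp zQ(t,t_0)$. As $F\le1$, \eqref{prof} holds
again, and we take $z=1$.\qedhere
\end{enumerate}
\end{proof}

\subsection{Weak noise}

Here and below, it suffices to prove an asymptotic statement along some
subsequence of any given sequence of parameters. We pass to subsequences freely.

\begin{proof}[Proof of Theorem~\ref{t_weak}]
Write $M=M(t,t_0)$ and set
\[
y=\frac{\sqrt{t_0}}\sigma H(t)\e^{-M/\eps},\qquad
\bar v=\frac{t_0}{\sigma^2}v(t)\e^{-2M/\eps},\qquad
U(\zeta)=\fP^{t_0,\,\zeta\sigma/\sqrt{t_0}}\{\tau_\cD>t\}.
\]
Let $\hat U(\zeta)=\fP\{|\zeta+\sqrt{\bar v}N|\le y\}$, which is the right-hand
side of \eqref{weak2}.
\begin{enumerate}
\item We have $\tx(t_0)^2(\omega^2-\omega_0^2)=v(t)\e^{-2M/\eps}$. Hence
Proposition~\ref{p_large}(a) at $z=1$ and \eqref{L4} give, for all $s\ge0$,
\begin{equation}\label{mix}
\E\,U(sN)=\Psi\Bigl(\frac{y\,\e^{\cO(\Delta)}}{\sqrt{s^2+\bar v}}\Bigr),
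\qquad\text{while}\qquad
\E\,\hat U(sN)=\Psi\Bigl(\frac{y}{\sqrt{s^2+\bar v}}\Bigr).
\end{equation}
The case $s=0$ is \eqref{weak1}.

\item Let $\sigma/t_0\to0$. By \eqref{J}, $\bar v\asymp u\wedge1$. If $u$ stays
bounded, then $y\to\infty$, and both expressions in \eqref{mix} tend to $1$. If
$u\to\infty$, then $\Delta\to0$, because $\eps/t^2\le C/u$. By concavity,
$\Psi(Ky)\le K\Psi(y)$ for $K\ge1$. In both cases we obtain
$\E\,U(sN)\sim\E\,\hat U(sN)$ for each fixed $s\ge0$.

\item We may assume that $\bar v$ converges, and that $y$ converges in
$[0,\infty]$. If the limit of $y$ is finite, that of $\bar v$ is positive. So
$\hat U/\hat U(0)$ converges locally uniformly to a continuous positive function
$U_*$ (a Gaussian function if $y\to0$).

The functions $U/U(0)$ are even, bounded by $1$ and nonincreasing in $|\zeta|$.
By Helly's theorem, we may assume that they converge pointwise to some $U_{**}$.
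By Step~2 and dominated convergence, $\E\,U_{**}(sN)=\E\,U_*(sN)$ for all $s>0$.
These are Laplace transforms in the variable $\zeta^2$, so $U_{**}=U_*$ almost
everywhere. Monotonicity, the continuity of $U_*$ and $U_*(0)=1$ now show that
$U/U(0)\to U_*$ locally uniformly. Since $U(0)\sim\hat U(0)$, this proves
\eqref{weak2}.\qedhere
\end{enumerate}
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c_delay}]\hfill
\begin{enumerate}
\item We first find the limit law of $X_1$, where
$X_s=\eps^{1/4}\sigma^{-1}x_{s\sqrt\eps}$. Up to time $\sqrt\eps$, the drift
points towards $0$ in a fixed neighbourhood of $\pm d$ in $[-d,d\,]$, and the
noise term $\sigma W/\sqrt\eps$ tends to zero uniformly in probability. So with
probability tending to $1$, the path does not reach $\pm d$. In this step we may
therefore assume that the inequality $\partial_xf\le a(t)$, valid for $|x|\le d$,
holds everywhere.

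By It\^o's formula, $n(t)=\E(x_t-x^{\det}_t)^2$ then satisfies
$\eps\,\mathrm dn/\mathrm dt\le2an+\sigma^2$. Hence
$\E(X_{-K}-X^{\det}_{-K})^2\le C/K$ for $K\ge1$. The process $X$ has unit noise,
and its drift converges to $sX$ locally uniformly, because $\sigma^2/\eps\to0$.
In particular $X^{\det}_s\to\pi^{1/4}\xi\,\e^{s^2/2}$. Applying Gronwall's lemma
on $[-K,1]$, and then letting $K\to\infty$, we obtain
\[
X_1\longrightarrow X_*=\e^{1/2}\Bigl(\pi^{1/4}\xi
+\int_{-\infty}^1\e^{-s^2/2}\dd W_s\Bigr)\qquad\text{in law.}
\]

\item We use the notation of the previous proof, with $t_0=\sqrt\eps$. By the
Markov property, the left-hand side of \eqref{del1} equals $\E\,U(X_1)$. As
$U/U(0)\le1$, Step~3 of that proof gives $\E\,U(X_1)\sim\E\,\hat U(X_*)$.

If $t/\sqrt\eps$ is bounded, both sides of \eqref{del1} tend to $1$. If
$t/\sqrt\eps\to\infty$, then $\bar v\to\int_1^\infty\e^{1-s^2}\dd s$, by
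Proposition~\ref{p_mu} and dominated convergence. With $N$ independent of $X_*$,
the Gaussian variable $X_*+\sqrt{\bar v}N$ has mean $\e^{1/2}\pi^{1/4}\xi$, and
its variance tends to $\e\sqrt\pi$. This proves \eqref{del1}.

\item Let $\eps L\to0$. Then $\xi=0$, since $|x^{\det}_0|\le d\,\e^{-c/\eps}$.
Given $\zeta\in\R$, let $t$ be the value of $\tau_\cD$ for which the left-hand
side of \eqref{del2} equals $\zeta$. Then $t\sim\sqrt{2\eps L}\to0$. By
\eqref{mu1},
\[
\tfrac12+M(t,\sqrt\eps)/\eps=\alpha(t,0)/\eps+\cO(\sqrt\eps+\e^{-2L}\log L).
\]
Since $H(t)\sim\sqrt{\lambda t/(1-\lambda)}$, the right-hand side of \eqref{del1}
tends to $\Psi(\e^{-\zeta})$.\qedhere
\end{enumerate}
\end{proof}

\subsection{Strong noise}

\begin{proof}[Proof of Theorem~\ref{t_strong}]\hfill
\begin{enumerate}
\item At fixed $x$ we have $t\partial_t\log\phi_t=p-P$. So the right-hand side of
\eqref{strong} equals
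\begin{equation}\label{strong2}
\beta_0\,h(1,t)\,\hat E(t,t_0),\qquad
\beta_0=\Bigl(\int_0^1mh\Big/\int_0^1mh^2\Bigr)\Big|_{t_0}.
\end{equation}

\item We may assume that $A(\cdot,t_0)$ converges uniformly to some $A_*$. By
\eqref{smooth}, $\Lambda(t_0)$, $h(\cdot,t_0)$ and $\beta_0$ converge to the
corresponding $\Lambda_*$, $h_*$ and $\beta_*$. On bounded intervals of the time
$\varsigma$ from \eqref{vs}, we have $t/t_0\to1$ and
$\theta/\eta^2=\cO(\eps/\sigma^2)\to0$. Thus $B\to A_*$ uniformly. By Girsanov's
theorem, $F$ converges, uniformly on such intervals, to the distribution function
$F_*$ of the autonomous process with drift $A_*$.

The same holds for the frozen process. If $M(t,t_0)/\eps$ is bounded, then so is
$\varsigma$, because $\mu\ge c\sigma^2/t$. Since $F_*(1,\cdot)$ is continuous and
positive, the last assertion of the theorem follows.

\item Let $M(t,t_0)/\eps\to\infty$. We extend $F$ by odd reflection at $0$ and
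even reflection at $1$. Lemma~\ref{l_reg} then shows that $F\to F_*$ in
$C^1[0,1]$ for each fixed $\varsigma>1$. The function $F_*$ has initial value $1$
on $(0,1]$, so its Sturm--Liouville expansion gives
$\e^{\Lambda_*\varsigma}F_*\to\beta_*h_*$ in $C^1[0,1]$ as $\varsigma\to\infty$.

All these functions vanish at $0$, and $h_*\asymp z$. Hence $C^1$ convergence
implies uniform convergence of their ratios. Given $\iota>0$, we can therefore
fix $\varsigma$ so large that, at the corresponding time $t_1$, eventually
\[
\e^{-\iota}\le\frac{F(z,t_1)}{\beta_0\,h(z,t_1)\hat E(t_1,t_0)}\le\e^{\iota}
\qquad\text{for all $z\in(0,1]$.}
\]
We used here that $\hat E(t_1,t_0)\to\e^{-\Lambda_*\varsigma}$. Note that $t_1<t$
eventually.

\item If $t/\sigma$ is bounded, we apply Proposition~\ref{p_small} on $[t_1,t]$.
Since $\hat\Delta\to0$, $S(t)$ equals \eqref{strong2} up to a factor
$\e^{\cO(\iota)+o(1)}$. If $t/\sigma\to\infty$, we apply it on $[t_1,K\sigma]$ for
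a large fixed $K$, and use Proposition~\ref{p_large}(b) on $[K\sigma,t]$. On the
latter interval $\Delta=1/K+o(1)$, and $E=\hat E(t,K\sigma)\e^{\cO(1/K)}$ by
\eqref{L3}. The error factor is now $\e^{\cO(\iota+1/K)+o(1)}$. We conclude by
letting $\iota\to0$ and $K\to\infty$.\qedhere
\end{enumerate}
\end{proof}

\subsection{Critical noise}

In this subsection $x_{t_0}=0$, the parameters are as in Theorem~\ref{t_crit},
and constants may depend on $\delta$ and $s_0$. Let
\[
R(t)=\eps^{1/4}S(t)\,\e^{M(t,t_0)/\eps}/H(t).
\]
Since $Q$ is bounded in this regime, Theorem~\ref{t_two} gives $R\asymp1$. The
main point is that $R$ settles down on the time scale $\sqrt\eps$.

\begin{lemma}\label{l_cauchy}
If $t/\sqrt\eps\to\infty$ and $t'/\sqrt\eps\to\infty$, then $R(t)\sim R(t')$.
\end{lemma}

\begin{proof}
Let $t_1=(t\wedge t')/2$, and let $u_1$ and $\eta_1$ be the values of $u$ and
$\eta$ at $t_1$. Then $u_1\to\infty$ and $\eta_1\to0$.
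\begin{enumerate}
\item We show that $F(\cdot,t_1)$ is almost linear on the scale $\eta_1$. Let
\[
\Phi(y,s)=\frac{F(\eta_1y,u_1+s)}{\eta_1S(t_1)},
\]
extended as an odd function of $y$. For bounded $s$ we have $\nu\to1$,
$\theta\to0$ and $\eta/\eta_1\to1$. By \eqref{prof}, on each compact subset of
$\R\times(-\infty,0]$ we eventually have $\Phi/y\asymp\e^{-s}$, with constants
independent of the subset. By Lemma~\ref{l_reg}, we may assume that $\Phi$ and
$\partial_y\Phi$ converge locally uniformly. The limit $\Phi_*$ satisfies
\[
\partial_s\Phi_*=\partial_y^2\Phi_*-y\,\partial_y\Phi_*,\qquad
\Phi_*/y\asymp\e^{-s}\qquad\text{on $\R\times(-\infty,0]$.}
\]
Its $j$th Hermite coefficient is thus of the form $c_j\e^{-js}$, and it is
$\cO(\e^{-s})$ as $s\to-\infty$. Hence $c_j=0$ for $j\ge2$, and $c_0=0$ by
oddness. So there is a $\beta>0$ such that, for every $K$,
\begin{equation}\label{flat}
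\frac{F(z,t_1)}{zS(t_1)}\to\beta\qquad\text{uniformly on $(0,K\eta_1]$.}
\end{equation}
By \eqref{prof}, this ratio is also bounded on $(0,1]$.

\item The function $z\mapsto\fP^{t_1,z\tx(t_1)}\{\tau_\cD>t\}$ is continuous and
nonincreasing on $[0,1]$, and vanishes at $1$. Write it as $\Pi((z,1])$ for a
positive measure $\Pi$. If the distribution function at time $t_1$ is $F_1$, the
survival probability at time $t$ is $\int F_1\dd\Pi$.

We apply Proposition~\ref{p_large} with initial time $t_1$. Since $t\ge2t_1$, we
have $\Delta\to0$. The quantity $I=H(t)\e^{-M(t,t_1)/\eps}/\tx(t_1)$ satisfies
$I/\eta_1\le C(t/\sqrt\eps)\e^{-ct^2/\eps}\to0$. Let
$j(y)=\Psi(y)/(y\Psi'(0))$, which decreases strictly from $j(0)=1$. Part (b) with
$F_1=z$, and part (a) with $\omega_0=K\eta_1$, give
\[
\int z\dd\Pi\sim I,\qquad
\int j\Bigl(\frac z{K\eta_1}\Bigr)z\dd\Pi\ge[1+o(1)]\frac{K}{\sqrt{K^2+C}}\,I.
\]
Subtracting, we find
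$[1-j(1)]\int_{z>K\eta_1}z\dd\Pi\le[CK^{-2}+o(1)]\,I$.

\item Together with \eqref{flat}, this shows that
$S(t)=\int F(\cdot,t_1)\dd\Pi\sim\beta S(t_1)I$, that is,
\[
R(t)\sim\beta\,\eps^{1/4}S(t_1)\,\e^{M(t_1,t_0)/\eps}/\tx(t_1).
\]
Step~2 applies equally to $t'$, and gives the same equivalent for
$R(t')$.\qedhere
\end{enumerate}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t_crit}]
Let $R^0(s)=S^0(s)\e^{M^0(s,s_0)}/H^0(s)$. For $f=tx-x^3$,
$\sigma=\delta\sqrt\eps$ and $t_0=s_0\sqrt\eps$, the scaling $t=s\sqrt\eps$,
$x=\eps^{1/4}X$ turns \eqref{SDE} into \eqref{NF}, and $R(s\sqrt\eps)=R^0(s)$.
Given $s,s'\to\infty$, let $\eps\to0$ so fast that $(s\vee s')\sqrt\eps\le T$.
Lemma~\ref{l_cauchy} gives $R^0(s)\sim R^0(s')$. As $R^0\asymp1$, the limit
$\mathcal A$ exists and is positive.

Now let $f$ be general. At $t=s\sqrt\eps$ we have $g\to z-\lambda z^3$,
$\theta\to1/(2s^2)$ and $\eta^2\to\delta^2/(2\lambda s^2)$, uniformly for bounded
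$s$. The limits are the coefficients belonging to \eqref{NF}. Girsanov's theorem,
applied in the time $\varsigma$, shows that $S(t)\to S^0(s)$ whenever
$t/\sqrt\eps\to s$. By \eqref{smooth}, also $R(s\sqrt\eps)\to R^0(s)$ for each
$s>s_0$. Hence $R(t')\to\mathcal A$ if $t'/\sqrt\eps$ tends to infinity slowly
enough. By Lemma~\ref{l_cauchy}, $R(t)\to\mathcal A$ whenever
$t/\sqrt\eps\to\infty$.
\end{proof}

\appendix
\section*{Appendix}
\setcounter{theorem}{0}
\renewcommand{\thetheorem}{A.\arabic{theorem}}

We record two standard facts on parabolic equations. The first is the maximum
principle for mixed boundary conditions.

\begin{lemma}\label{l_max}
Let $Y$ be continuous on $[0,1]\times[u_1,u_2]$ and of class $C^{2,1}$ on
$(0,1]\times(u_1,u_2]$. If $\cL Y\ge0$, $Y(\cdot,u_1)\ge0$, $Y(0,\cdot)\ge0$ and
$Y'(1,\cdot)\ge0$, then $Y\ge0$.
\end{lemma}

\begin{proof}
Adding $\iota(1+z)\e^{Ku}$, with $\iota>0$ and $K>\sup|b|$, makes all four
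inequalities strict. Consider the first time at which the new function has a
zero. This zero is not at $z=0$. It is not at $z=1$, where it would force
$Y'\le0$, nor in the interior, where it would force $\cL Y\le0$. So there is no
zero, and we let $\iota\to0$.
\end{proof}

The second follows from the interior $W^{2,1}_q$ estimate and the embedding
theorem, see \cite[Chapters~II and~IV]{LSU}, after a change of time which makes
the leading coefficient equal to~$1$.

\begin{lemma}\label{l_reg}
Let $Y\in W^{2,1}_{\infty,\mathrm{loc}}$ solve $\partial_sY=k(s)Y''-B(y,s)Y'$
almost everywhere on $(-K-1,K+1)\times(s_1-1,s_2]$, where $\frac12\le k\le2$ and
$|B|,|Y|\le K'$. Then $Y$ and $Y'$ are bounded and H\"older continuous on
$[-K,K]\times[s_1,s_2]$, with constants depending only on $K$, $K'$ and
$s_2-s_1$.
\end{lemma}

\begin{thebibliography}{99}\small
\bibitem{Ba} Y.~Bakhtin, \emph{Exit asymptotics for small diffusion about an
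unstable equilibrium}, Stochastic Process. Appl. \textbf{118} (2008), 839--851.
\bibitem{BP1} Y.~Bakhtin and Z.~Pajor-Gyulai, \emph{Malliavin calculus approach
to long exit times from an unstable equilibrium}, arXiv:1710.03293.
\bibitem{BP2} Y.~Bakhtin and Z.~Pajor-Gyulai, \emph{Tails of exit times from
unstable equilibria on the line}, arXiv:1810.05341.
\bibitem{BG1} N.~Berglund and B.~Gentz, \emph{Pathwise description of dynamic
pitchfork bifurcations with additive noise}, Probab. Theory Related Fields
\textbf{122} (2002), 341--388. We quote the version arXiv:math/0008208.
\bibitem{BG2} N.~Berglund and B.~Gentz, \emph{Beyond the Fokker--Planck equation:
Pathwise control of noisy bistable systems}, arXiv:cond-mat/0110180.
\bibitem{BG3} N.~Berglund and B.~Gentz, \emph{Noise-Induced Phenomena in
Slow--Fast Dynamical Systems: A Sample-Paths Approach}, Springer, London, 2006.
\bibitem{Br} L.~Breiman, \emph{First exit times from a square root boundary},
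Proc. Fifth Berkeley Symp. Math. Statist. Probab., vol.~II, part~2 (1967), 9--16.
\bibitem{Day} M.\,V.~Day, \emph{On the exit law from saddle points}, Stochastic
Process. Appl. \textbf{60} (1995), 287--311.
\bibitem{JL} K.\,M.~Jansons and G.\,D.~Lythe, \emph{Stochastic calculus:
application to dynamic bifurcations and threshold crossings}, J. Statist. Phys.
\textbf{90} (1998), 227--251.
\bibitem{Ka} T.~Kato, \emph{On the adiabatic theorem of quantum mechanics},
J. Phys. Soc. Japan \textbf{5} (1950), 435--439.
\bibitem{LSU} O.\,A.~Lady\v zenskaja, V.\,A.~Solonnikov and N.\,N.~Ural'ceva,
\emph{Linear and Quasi-linear Equations of Parabolic Type}, Amer. Math. Soc.,
Providence, 1968.
\bibitem{Ly} G.\,D.~Lythe, \emph{A noise-controlled dynamic bifurcation} (1994),
arXiv:adap-org/9707008.
\bibitem{Si} D.~Siegmund, \emph{The equivalence of absorbing and reflecting
barrier problems for stochastically monotone Markov processes}, Ann. Probab.
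\textbf{4} (1976), 914--924.
\bibitem{SMC} N.\,G.~Stocks, R.~Mannella and P.\,V.\,E.~McClintock,
\emph{Influence of random fluctuations on delayed bifurcations: The case of
additive white noise}, Phys. Rev. A \textbf{40} (1989), 5361--5369.
\bibitem{TM} M.\,C.~Torrent and M.~San Miguel, \emph{Stochastic-dynamics
characterization of delayed laser threshold instability with swept control
parameter}, Phys. Rev. A \textbf{38} (1988), 245--251.
\end{thebibliography}

\end{document}
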